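# A short proof of the existence of heteroclinic orbits for orthogonal domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffoni, Haragus and Iooss used concentration-compactness to construct a heteroclinic orbit of the amplitude equations for orthogonal domain walls in convection. We give a short, self-contained proof of their theorem in full. We translate each term $(A,B)$ of a minimizing sequence so that a primitive of $B^2-A^2$ has its minimum at the origin. This normalization passes to the limit and forces the limit to be heteroclinic. There is no need to decompose the sequence, count its transitions, or cut and paste.

## 1. Introduction

Let $\varepsilon>0$ and $g>1$. The system

$$
A''''=A\,(1-A^2-gB^2),\qquad B''=\varepsilon^2B\,(-1+gA^2+B^2) \tag{1}
$$

describes, to leading order, a wall between two orthogonal families of rolls in Bénard–Rayleigh convection. It was obtained formally by Manneville and Pomeau [7]. Buffoni, Haragus and Iooss derived it rigorously and proved the following result [2, Theorem 1].

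**Theorem.** *For every $\varepsilon>0$ and $g>1$, system (1) has a smooth real-valued solution $(A_{\varepsilon,g},B_{\varepsilon,g})$ on $\mathbb R$ such that:*

*(i) $(A_{\varepsilon,g},B_{\varepsilon,g})(x)$ tends to $(1,0)$ as $x\to-\infty$ and to $(0,1)$ as $x\to+\infty$;*

*(ii) $B_{\varepsilon,g}(x)\ge 0$ for all $x\in\mathbb R$;*

*(iii) for fixed $\varepsilon>0$,*
$$\lim_{g\to1^+}\ \sup_{x\in\mathbb R}\big|A_{\varepsilon,g}(x)^2+B_{\varepsilon,g}(x)^2-1\big|=0 .$$

The solution is found by minimizing a translation-invariant energy. The difficulty is that the conditions at infinity do not survive locally uniform convergence. Pinning a value, such as $B(0)=1/2$, does not by itself solve this. A sequence of bounded energy may leave $(1,0)$, return to it, and make its final transition further and further away, so that its limit is homoclinic.

### Previous work

To my knowledge, the only published proof of the full theorem is the original one [2, §3]. It applies an abstract concentration-compactness theorem in $\ell^2(\mathbb Z,L^2(0,1))$ to split a minimizing sequence into profiles. It then bounds the sum of their energies, finds a profile that makes the transition, and shows that there are no others. Property (iii) is proved by a separate analysis.

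Iooss [5] later obtained uniqueness and transversality results for small $\varepsilon$ and $10/9<g\le2$, and applied them to the full convection problem in [6]. The argument in [5] uses [2] to know that the stable and unstable manifolds intersect.

The same loss of compactness has been treated in other settings.

- For second-order systems $u''=\nabla W(u)$, one can impose constraints and remove them by cut-and-paste comparisons (Alikakos–Fusco [1], Sourdis [11]). One can also reparametrize geodesics of a degenerate metric (Monteil–Santambrogio [8], Zuniga–Sternberg [12]). These proofs use the fact that the energy contains only first derivatives.
- For systems of fourth order in every component, Smyrnelis [10, Lemma 2.4] avoids cutting and pasting. He introduces the successive transition times, bounds their number by estimating the cost of a transition, and selects a cluster of transitions by induction along subsequences.
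- For scalar sequences with derivatives bounded in $L^2$, Döring, Ignat and Otto [3, §3.1] find translations that preserve sign conditions at infinity. They do so by repeatedly extracting translated limits.

The last two arguments can be adapted to (1), and they are the simplest earlier routes to existence that I know.

### What is new

The new ingredient is the normalization

$$
\int_0^x (B^2-A^2)\,dy\ \ge\ 0\qquad\text{for all }x\in\mathbb R .
$$

It replaces each of the selection arguments above by Lemma 1, whose proof is a few lines of calculus. Each translation is read off from a single function, without reference to the rest of the sequence or to the energy. A second simplification is that one inequality, (2) below, gives both the existence of limits at infinity and property (iii).

Beyond calculus, the proof uses only the Arzelà–Ascoli theorem, weak compactness and lower semicontinuity in $L^2$, Fatou's lemma, and basic facts about Sobolev functions of one variable.

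The energy, the replacement of $B$ by $|B|$, and the idea of a slowly rotating test function come from [2]. Bounds like those of Lemma 2 appear in [2] and [10]. Inequality (2) is a quantitative form of Barbălat's lemma; compare [4]. Placing the origin at an extremum of a primitive, or of partial sums, is a classical device, familiar from the cycle lemma in combinatorics and from Riesz's rising sun lemma [9]. I have not seen it used for the heteroclinic connection problem.

## 2. Two lemmas

Call a continuous function $f:\mathbb R\to\mathbb R$ **centred** if

$$
\int_0^x f(y)\,dy\ge0\qquad\text{for all }x\in\mathbb R .
$$

The integral is oriented, so for $x<0$ this means $\int_x^0f\le0$.

**Lemma 1.** *Let $f:\mathbb R\to\mathbb R$ be continuous.*

*(a) If $\limsup_{x\to-\infty}f(x)<0<\liminf_{x\to+\infty}f(x)$, then some translate of $f$ is centred.*

*(b) If $f$ is a locally uniform limit of centred functions and the limits $f(\pm\infty)$ exist, then $f(-\infty)\le0\le f(+\infty)$.*

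*Proof.* Let $F(x)=\int_0^xf$.

(a) The function $F$ tends to $+\infty$ at both ends of $\mathbb R$, so it has a global minimum at some point $\tau$. Then $\int_0^xf(\tau+y)\,dy=F(\tau+x)-F(\tau)\ge0$ for all $x$.

(b) Passing to the limit for each fixed $x$ gives $F(x)\ge0$. The claim follows because $f(\pm\infty)=\lim_{x\to\pm\infty}F(x)/x$. ∎

From now on $\varepsilon>0$ is fixed. We work with real pairs $u=(A,B)$ in $\mathcal H=H^2_{\rm loc}(\mathbb R)\times H^1_{\rm loc}(\mathbb R)$, so that $A$ is $C^1$ and $B$ is continuous. Define

$$
P_g(u)=\frac14\big(|u|^2-1\big)^2+\frac{g-1}{2}A^2B^2,
\qquad
E_g(u)=\int_{\mathbb R}\Big(\frac12(A'')^2+\frac1{2\varepsilon^2}(B')^2+P_g(u)\Big)dx ,
$$

where $|u|^2=A^2+B^2$. For $g>1$ all terms are nonnegative, and $P_g$ vanishes exactly on

$$
Z=\{(1,0),\,(-1,0),\,(0,1),\,(0,-1)\}.
$$

**Lemma 2.** *Let $g>1$, and let $u\in\mathcal H$ satisfy $E_g(u)\le M<\infty$.*

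*(a) There is a constant $C$, depending only on $M$ and $\varepsilon$, such that for all $x\in\mathbb R$ and $0<h\le1$,*
$$|u(x)|\le C,\qquad |u(x+h)-u(x)|\le C\sqrt h .$$

*(b) For every locally Lipschitz $V:\mathbb R^2\to\mathbb R$ there is a constant $C_V$, depending only on $V$, $M$ and $\varepsilon$, such that for all $x\in\mathbb R$ and $0<h\le1$,*
$$
V(u(x))\le C_V\sqrt h+\frac1h\int_x^{x+h}V(u(y))\,dy . \tag{2}
$$

*(c) The limits $u(\pm\infty)$ exist and belong to $Z$.*

*Proof.* (a) The energy bound gives

$$
\int_{\mathbb R}(A'')^2\le2M,\qquad \int_{\mathbb R}(B')^2\le2\varepsilon^2M,\qquad \int_{\mathbb R}(|u|^2-1)^2\le4M .
$$

By the third inequality, every closed interval of length $1$ contains a point where $|u|\le R:=(1+2\sqrt M)^{1/2}$. Given $x$, choose such points $s\in[x,x+1]$ and $t\in[x+2,x+3]$. Since $t-s\ge1$, the mean value theorem gives a point of $(s,t)$ where $|A'|\le2R$. By the Cauchy–Schwarz inequality,

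$$
|A'(x)|\le2R+\int_x^{x+3}|A''|\le2R+\sqrt{6M},
\qquad
|B(x+h)-B(x)|\le\varepsilon\sqrt{2Mh}.
$$

These bounds hold for every $x$. Hence $|u(x+h)-u(x)|\le C_0\sqrt h$ for $0<h\le 1$, with $C_0=2R+\sqrt{6M}+\varepsilon\sqrt{2M}$. In particular, $|u(x)|\le|u(s)|+C_0\le R+C_0=:C$.

(b) The function $V$ is Lipschitz on the closed disc of radius $C$. By (a), we have $V(u(x))\le C_V\sqrt h+V(u(y))$ for $y\in[x,x+h]$. Now average over $y$.

(c) Take $V=P_g$ in (2). Since $P_g(u)$ is integrable, the integral in (2) tends to $0$ as $|x|\to\infty$ with $h$ fixed. Letting $h\to0$ afterwards shows that $P_g(u(x))\to0$. As $u$ is bounded, $\operatorname{dist}(u(x),Z)\to0$ as $|x|\to\infty$. Since $u$ is continuous and $Z$ is finite, $u$ converges to a single point of $Z$ at each end. ∎

## 3. Proof of the theorem

Let

$$
X=\{u\in\mathcal H:\ u(-\infty)=(1,0),\ u(+\infty)=(0,1)\},
\qquad m_g=\inf_XE_g .
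$$

**Step 1: an upper bound for $m_g$.** Fix a smooth function $\theta$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. Put $a=\cos\theta$, $b=\sin\theta$ and $\lambda=\sqrt{g-1}$. The map $x\mapsto(a(\lambda x),b(\lambda x))$ belongs to $X$ and takes values in the unit circle. Computing its energy gives

$$
m_g\le\frac{\sqrt{g-1}}2\int_0^1\Big((g-1)(a'')^2+\varepsilon^{-2}(b')^2+a^2b^2\Big)dy<\infty . \tag{3}
$$

**Step 2: a centred minimizing sequence.** Choose $u_n=(A_n,B_n)\in X$ with $E_g(u_n)\to m_g$ and $E_g(u_n)\le m_g+1$. The function $B_n^2-A_n^2$ tends to $-1$ at $-\infty$ and to $1$ at $+\infty$. Both $X$ and $E_g$ are translation invariant, so by Lemma 1(a) we may assume that every $B_n^2-A_n^2$ is centred.

By Lemma 2(a) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a continuous pair $u=(A,B)$. Along it, $A_n''$ and $B_n'$ are bounded in $L^2(\mathbb R)$ and converge to $A''$ and $B'$ as distributions. They therefore converge weakly in $L^2(\mathbb R)$, and $u\in\mathcal H$. Weak lower semicontinuity of the norm and Fatou's lemma give

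$$
E_g(u)\le m_g .
$$

**Step 3: properties (i) and (ii).** By Lemma 2(c), the limits $u(\pm\infty)$ exist and lie in $Z$. By Lemma 1(b), the limit of $B^2-A^2$ is nonpositive at $-\infty$ and nonnegative at $+\infty$. The only possibility is

$$
u(-\infty)=(\sigma,0),\qquad u(+\infty)=(0,\sigma'),\qquad \sigma,\sigma'\in\{-1,1\}.
$$

Set $u_g=(A_{\varepsilon,g},B_{\varepsilon,g}):=(\sigma A,|B|)$. This pair satisfies (i) and (ii). Recall that $|B|\in H^1_{\rm loc}$, with $(|B|')^2=(B')^2$ almost everywhere. Since $P_g$ is even in each variable, we obtain $u_g\in X$ and $E_g(u_g)=E_g(u)\le m_g$. Thus $u_g$ minimizes $E_g$ on $X$.

**Step 4: the equations.** For $\varphi\in C_c^\infty(\mathbb R,\mathbb R^2)$ and $t\in\mathbb R$, the pair $u_g+t\varphi$ lies in $X$. So the polynomial $t\mapsto E_g(u_g+t\varphi)$ has derivative zero at $t=0$. Since

$$
\partial_AP_g=A(A^2+gB^2-1),\qquad \partial_BP_g=B(gA^2+B^2-1),
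$$

this says that $u_g$ solves (1) in the sense of distributions. The right-hand sides of (1) are continuous, so $u_g\in C^4\times C^2$. Iterating this argument shows that $u_g$ is smooth.

**Step 5: property (iii).** Let $1<g\le2$. By (3), $E_g(u_g)\le c\sqrt{g-1}\le c$, where $c$ depends only on $\varepsilon$. Apply (2) with $M=c$ and $V(u)=\big||u|^2-1\big|$. Neither $M$ nor $V$ depends on $g$, so $C_V$ does not either. Since $\int_{\mathbb R}V(u_g)^2\le4E_g(u_g)$, the Cauchy–Schwarz inequality gives

$$
\big||u_g(x)|^2-1\big|\le C_V\sqrt h+\Big(\frac{4c\sqrt{g-1}}h\Big)^{1/2}
\qquad(x\in\mathbb R,\ 0<h\le1).
$$

Taking $h=(g-1)^{1/4}$, we find

$$
\sup_{x\in\mathbb R}\big|A_{\varepsilon,g}(x)^2+B_{\varepsilon,g}(x)^2-1\big|\le\big(C_V+2\sqrt c\,\big)(g-1)^{1/8}.
$$

This proves (iii), with the same rate that is implicit in [2, §3.4], and completes the proof of the theorem. ∎

## 4. Remarks

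These remarks are not needed for the theorem.

**Convergence in phase space.** Write $(A,B)=u_g$. By (1) and (i), both $A''''$ and $B''$ tend to $0$ at $\pm\infty$. On intervals $I$ of length $1$, Taylor's formula gives

$$
\|w^{(j)}\|_{L^\infty(I)}\le C_k\big(\|w\|_{L^\infty(I)}+\|w^{(k)}\|_{L^\infty(I)}\big),\qquad 0<j<k .
$$

Apply this to $w=A-A(\pm\infty)$ with $k=4$, and to $w=B-B(\pm\infty)$ with $k=2$. It follows that $A'$, $A''$, $A'''$ and $B'$ tend to $0$. So the orbit is heteroclinic in the six-dimensional phase space of (1).

**The bounds $0<B\le1$.** If $B(x_0)=0$, then $B'(x_0)=0$ because $B\ge0$. Uniqueness for the second equation of (1) would then give $B\equiv0$, contradicting (i). If $B$ exceeded $1$, it would have a global maximum larger than $1$. The same equation would give $B''>0$ there, which is impossible.

**Comparison with the counting method.** Lemma 1 also shortens the proof of [10] in its own setting. There the wells form two disjoint compact sets $Z^-$ and $Z^+$ at distance $D$. Admissible curves stay within a distance $q<D/2$ of $Z^\pm$ near $\pm\infty$. For such a curve, the function

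$$
f=\operatorname{dist}(u,Z^-)-\operatorname{dist}(u,Z^+)
$$

is at most $2q-D<0$ near $-\infty$ and at least $D-2q>0$ near $+\infty$. It can therefore be centred by Lemma 1(a). Suppose a locally uniform limit of curves centred in this way approaches $Z^-\cup Z^+$ at both ends. Then its function $f$ tends to $-D$ or $D$ at each end, and Lemma 1(b) shows that the limit curve runs from $Z^-$ to $Z^+$.

Thus both methods need a test function, a priori bounds, and convergence to the wells [10, Lemmas 2.1–2.3]. Centring removes the transition times, the lower bound on the cost of a transition, the bound on their number, and the induction in [10, Lemma 2.4].
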